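\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}

\theoremstyle{plain}
\newtheorem{mainteo}{Theorem}
\renewcommand{\themainteo}{\Alph{mainteo}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\title[Critical orbits and semicontinuous symmetries]{Deforming critical orbits under semicontinuous families of symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an equivariant implicit function theorem for variational problems whose symmetry groups vary and act only by homeomorphisms. When the Morse index or coindex is finite, no differentiability of the action is needed. Otherwise it suffices that the symmetries distort the gradient with a H\"older exponent larger than $1/2$, and this threshold is sharp. For existence of solutions, the groups need not form a bundle: it is enough that their limit act cocompactly on the critical manifold. For continuous families of groups, we also replace nondegeneracy with a topological condition. The results are applied to constant mean curvature hypersurfaces.
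\end{abstract}

\maketitle

\section{Introduction}

Solutions of geometric variational problems come in orbits. An ambient isometry takes a constant mean curvature (CMC) hypersurface to another one, and isometries of the source or target do the same for harmonic maps. The second variation then has a kernel, so the ordinary implicit function theorem does not say whether a solution survives a perturbation. For a fixed Lie group, this question was treated by Dancer \cite{Dan} for linear actions, and by Bettiol, Piccione and Siciliano \cite{BPS1} for nonlinear actions that are differentiable on a dense set.

Deforming the ambient metric usually changes the group as well. The main theorem of Bettiol, Piccione and Siciliano \cite{BPS} shows that a critical orbit still has a unique continuation in this situation; see also \cite{BPSa} for a free boundary version. Besides Fredholmness, it has three hypotheses. The groups form a \emph{bundle of Lie groups}. The actions have \emph{infinitesimal generators} that depend continuously on the point and on the parameter, possibly in a weaker topology. Finally, the orbit is \emph{equivariantly nondegenerate}. In this paper we study how far these hypotheses can be removed.

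Consider functionals $f_\lambda\colon X\to\R$ on a Banach manifold, with $\lambda$ in a metric space $\Lambda$ with base point $0$. Let $G_\lambda$ be a group acting on $X$ by homeomorphisms that preserve $f_\lambda$. We look for solutions of
\begin{equation}\label{eq:crit}
\dd f_\lambda(x)=0
\end{equation}
for $\lambda$ near $0$. The family $\{G_\lambda\}$ is \emph{lower semicontinuous} if every $g\in G_0$ is a limit of elements $g_\lambda\in G_\lambda$, uniformly on compact subsets of $X$. For instance, the lattices $\lambda\mathbb Z^n$ approach $G_0=\R^n$ in this sense. The family is \emph{continuous} if $G_0$ is a Lie group and, for $g$ near the identity, $g_\lambda$ can be chosen continuously in $(\lambda,g)$, see Definition~\ref{def:families}. Every bundle of Lie groups acting continuously has this property.

The critical points of $f_0$ in the statements below are assumed to be Fredholm, with respect to a gradient-like map $\delta f_\lambda$.\footnote{See Definition~\ref{def:fredholm}. Condition $(\mathrm H_\theta)$ is made precise right after that definition.} We use either one of two conditions:
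\begin{itemize}
\item[$(\mathrm F)$] these critical points have finite Morse index, for $f_0$ or for $-f_0$;
\item[$(\mathrm H_\theta)$] each $G_\lambda$ preserves the critical set of $f_\lambda$ and, locally uniformly,
\begin{equation}\label{eq:holder}
\|\delta f_\lambda(g_\lambda\cdot x)\|\le C\,\|\delta f_\lambda(x)\|^\theta .
\end{equation}
\end{itemize}
Condition $(\mathrm F)$ does not involve the action, and it holds in all the applications in \cite{BPS}. Condition $(\mathrm H_\theta)$ is meant for strongly indefinite problems.

A critical point is \emph{Morse--Bott} if it lies in a topological manifold of critical points whose dimension is its nullity. Our first result needs neither a bundle of groups nor infinitesimal generators.

\begin{mainteo}\label{thm:A}
Let $K$ be a compact set of Morse--Bott critical points of $f_0$, such that $G_0\cdot K$ contains all critical points of $f_0$ near $K$. Assume that $\{G_\lambda\}$ is lower semicontinuous, and that either $(\mathrm F)$ holds, or $(\mathrm H_\theta)$ holds for some $\theta>\frac12$. Then every neighborhood of $K$ meets, for all $\lambda$ near $0$, a $G_\lambda$-orbit of solutions of \eqref{eq:crit}.
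\end{mainteo}

Thus a nondegenerate critical manifold gives rise to solutions as soon as the \emph{limiting} symmetries act on it cocompactly. The group $G_0$ may be much smaller than the full symmetry group of $f_0$, the groups $G_\lambda$ may be discrete, and the actions need not be proper. The case of a compact critical manifold is classical, see \cite{Wei}. For a smooth proper action of a Lie group, broken to a fixed closed cocompact subgroup, the result is due to Fontaine and Montaldi \cite{FM}. These works also bound the number of solutions from below, which we do not attempt here.

If $G_0$ is a Lie group, we call $x_0$ \emph{equivariantly nondegenerate} when $G_0\cdot x_0$ consists of critical points and its dimension, i.e., the codimension of the stabilizer, is the nullity of $x_0$. This is implied by the definition in \cite{BPS}. For continuous families we obtain the full conclusion of the main theorem of that paper.

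\begin{mainteo}\label{thm:B}
Let $\{G_\lambda\}$ be a continuous family, and let $x_0$ be an equivariantly nondegenerate critical point of $f_0$. Assume that either $(\mathrm F)$ holds, or $(\mathrm H_\theta)$ holds for some $\theta>\frac12$. Then there are neighborhoods $U$ of $0$ and $V$ of $x_0$, and a continuous map $U\ni\lambda\mapsto x_\lambda\in V$ through $x_0$, such that
\[
\{x\in V:\dd f_\lambda(x)=0\}=(G_\lambda\cdot x_\lambda)\cap V\quad\text{for all }\lambda\in U.
\]
This set is a $C^1$-submanifold whose dimension is the nullity of $x_0$. If $\Lambda$ is a Banach manifold and $\delta f$ is of class $C^k$, then so is $\lambda\mapsto x_\lambda$.
\end{mainteo}

One might expect continuity of the action to suffice in general. It does not, and the exponent above is optimal.

\begin{mainteo}\label{thm:C}
Theorems~\ref{thm:A} and~\ref{thm:B} are false for $\theta=\frac12$. There is a counterexample in which $X$ is a Hilbert space, the $f_\lambda$ are quadratic polynomials, and $G_\lambda=\R$ acts freely and properly for every $\lambda$.
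\end{mainteo}

We now turn to degenerate orbits. Some assumption is needed, as $f_\lambda(y)=y^3+\lambda y$ shows. We ask that the critical point, or set, be \emph{essential}: roughly speaking, its small neighborhoods cannot be pushed below the critical level (Definition~\ref{def:essential}). Local minima are essential, and so are Morse--Bott points of finite index; see also Remark~\ref{rem:groups} for the relation with critical groups.

\begin{mainteo}\label{thm:D}
Let $\{G_\lambda\}$ be a continuous family. Let $Z\subset f_0^{-1}(c)$ be a $G_0$-invariant, relatively open subset of the critical set of $f_0$. Assume one of the following:
\begin{itemize}
\item[(a)] $Z=G_0\cdot x_0$, where $x_0$ has finite index and is essential;
\item[(b)] $Z=G_0\cdot x_0$, the origin is essential for the Lyapunov--Schmidt reduction of $f_0$ at $x_0$, and \eqref{eq:holder} holds with $\theta=1$ for all $(\lambda,g,x)$ near $(0,1,x_0)$;
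\item[(c)] $G_0$ is connected and acts properly and cocompactly on $Z$, the points of $Z$ have finite index, and $Z$ is essential.
\end{itemize}
Then there is a compact set $K\subset Z$, equal to $\{x_0\}$ in cases {\rm(a)} and {\rm(b)}, such that every neighborhood of $K$ contains a solution of \eqref{eq:crit} for all $\lambda$ near $0$.
\end{mainteo}

For the trivial group, this is the familiar stability of topologically nontrivial critical points, see \cite{Cha,Cor,MP}. We do not know whether Theorem~\ref{thm:D} holds for families that are only lower semicontinuous, and we do not claim that being essential is necessary for persistence.

The proofs in \cite{BPS,BPS1} differentiate the identity $f_\lambda(g\cdot x)=f_\lambda(x)$ in $g$, to show that a slice is a natural constraint. This is not available here. Instead, we use the symmetries only to bring points back towards $K$ without changing their energy. In Section~\ref{sec:nondeg} this gives an inequality between reduced functionals, which forces one of them to have an interior minimum. In Section~\ref{sec:deg} it is alternated with a descent, which would otherwise drift away along the orbits. Families of groups are discussed in Section~\ref{sec:families}, the counterexample in Section~\ref{sec:counter}, and the finite-dimensional reductions in Appendix~\ref{app}.

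In Section~\ref{sec:cmc} we apply the results to CMC hypersurfaces. In particular, an equivariantly nondegenerate CMC boundary persists under any deformation through complete metrics whose isometry groups are uniformly cocompact, whatever their dimensions.

\section{Families of symmetry groups}\label{sec:families}

Throughout, we shrink $\Lambda$ around $0$ whenever convenient. The space $X$ is a metrizable topological manifold modeled on Banach spaces, with a fixed atlas. As in \cite[Sec 4]{BPS}, the charts need not be differentiably compatible. We assume that $f_\lambda(x)$ is continuous in $(\lambda,x)$, that $f_\lambda$ is $C^1$ in every chart, and that its critical set $\Crit(f_\lambda)$ does not depend on the chart.

\begin{defin}\label{def:families}
Let $G_\lambda$ act on $X$ by homeomorphisms preserving $f_\lambda$.
\begin{itemize}
\item The family is \emph{lower semicontinuous} if for each $g\in G_0$ there are $g_\lambda\in G_\lambda$, with $g_0=g$, such that $(\lambda,x)\mapsto g_\lambda\cdot x$ is continuous at every point of $\{0\}\times X$.
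\item The family is \emph{continuous} if $G_0$ is a second countable Lie group acting continuously, and there are a neighborhood $O$ of $1\in G_0$ and maps $O\ni g\mapsto g_\lambda\in G_\lambda$, with $g_0=g$ and $1_\lambda=1$, such that $(\lambda,g,x)\mapsto g_\lambda\cdot x$ is continuous.
\end{itemize}
\end{defin}

The maps $g\mapsto g_\lambda$ need not be homomorphisms, and $G_\lambda$ carries no topology for $\lambda\neq0$. For a smooth or continuous bundle of Lie groups in the sense of \cite{BPS}, such maps are given by a local trivialization along the identity section. For isometry groups, there are the following criteria.

\begin{prop}\label{prop:iso}
Let $\mathbf g_\lambda$ be complete metrics on a connected manifold $\overline M$, depending continuously on $\lambda$ in $C^\infty_{\rm loc}$, and set $I_\lambda=\Iso(\overline M,\mathbf g_\lambda)$.
\begin{itemize}
\item[(a)] Suppose $L\subset\overline M$ is compact and $I_\lambda\cdot L=\overline M$ for all $\lambda$. Every sequence $\lambda_n\to0$ has a subsequence for which the $C^\infty_{\rm loc}$-limits of sequences $F_n\in I_{\lambda_n}$ form a subgroup $G_0\subset I_0$ with $G_0\cdot L=\overline M$.
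\item[(b)] Suppose $\dim I_\lambda$ is constant. Then there is a $C^\infty_{\rm loc}$-continuous map $(\lambda,F)\mapsto F_\lambda\in I_\lambda$, defined near $(0,\id)\in\Lambda\times I_0$, with $F_0=F$ and $\id_\lambda=\id$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The space of smooth self-maps of $\overline M$ has a countable base. Pass to a subsequence such that each basic open set meets $I_{\lambda_n}$ either for all large $n$ or for only finitely many $n$. Then every limit of elements $F_n\in I_{\lambda_n}$ along a subsequence is also the limit of a full sequence. An isometry satisfies $F\circ\exp_o=\exp_{F(o)}\circ\,\dd F_o$. By completeness, if $F_n(o)$ is bounded for some $o$, then $F_n$ and $F_n^{-1}$ subconverge to mutually inverse elements of $I_0$. Hence the limits form a subgroup $G_0$. Given $o$, choosing $F_n$ with $F_n(o)\in L$ shows that $o\in G_0\cdot L$.

(b) Killing fields $\xi$ correspond to parallel sections $(\xi,\nabla\xi)$ of a linear connection that depends continuously on the metric. So, if $\lambda_n\to\lambda$, Killing fields of $\mathbf g_{\lambda_n}$ whose $1$-jets at $o$ converge must converge in $C^\infty_{\rm loc}$ to a Killing field of $\mathbf g_\lambda$. The spaces of such $1$-jets have constant dimension, hence they vary continuously in the Grassmannian. A local frame gives linear isomorphisms $\xi\mapsto\xi_\lambda$ from the Killing fields of $\mathbf g_0$ to those of $\mathbf g_\lambda$, continuous in $\lambda$, with $\xi_0=\xi$. These fields are complete, and we set $(\exp\xi)_\lambda=\exp\xi_\lambda$.
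\end{proof}

\section{The nondegenerate case}\label{sec:nondeg}

\subsection{Fredholm critical points}
The following is a local version of the auxiliary Fredholm structures of \cite[Def 3.1]{BPS}.\footnote{There, the inner product may depend on the point. We take it to be constant in the chart. For integral functionals this is no restriction: $\delta f_\lambda$ is the Euler--Lagrange operator in the chart, with respect to a fixed $L^2$-pairing.}

\begin{defin}\label{def:fredholm}
A point $p\in\Crit(f_0)$ is \emph{Fredholm} if there are a chart identifying $p$ with the origin of a Banach space $\cX$, a continuous inclusion of $\cX$ in a Banach space $\cE$, and a continuous inner product on $\cE$ with $\cX^\perp=\{0\}$, such that near $(0,p)$:
\begin{itemize}
\item $\dd f_\lambda(x)=\langle\delta f_\lambda(x),\cdot\rangle$ for a continuous map $\delta f$ with values in $\cE$;
\item $\delta f$ is differentiable in $x$, with derivative $J_{\lambda,x}\in\mathrm{Hom}(\cX,\cE)$ continuous in $(\lambda,x)$;
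\item $J=J_{0,p}$ is a Fredholm operator of index $0$.
\end{itemize}
The \emph{nullity} of $p$ is $\dim\ker J$. Its \emph{(Morse) index} is the supremum of the dimensions of subspaces on which $\langle J\cdot,\cdot\rangle$ is negative definite.
\end{defin}

We fix such a chart at each point under consideration. In $(\mathrm H_\theta)$, the estimate is understood as follows. For each $g$ with approximations $g_\lambda$ as in Definition~\ref{def:families}, each $q\in\Crit(f_0)$, and any two of these charts containing $q$ and $g\cdot q$, there is $C$ such that \eqref{eq:holder} holds for $(\lambda,x)$ near $(0,q)$. For example, $(\mathrm H_1)$ holds if the actions lift to locally uniformly bounded linear maps of $\cE$ that make $\delta f_\lambda$ equivariant, cf.\ \cite[Sec 4.2]{BPS}.

The next two lemmas are proved in Appendix~\ref{app}. The first is the Lyapunov--Schmidt reduction. The second is a saddle point reduction, cf.\ \cite{Ama}, for Hessians that need not be coercive in the norm of $\cX$.

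\begin{lem}\label{lem:LS}
Let $p$ be Fredholm, $N=\ker J$, and let $z\colon\cX\to N$ be the orthogonal projection. There are an open neighborhood $\cU$ of $p$, with $B_N=z(\cU)$ a ball about $0$, and $C^1$-maps $\sigma_\lambda\colon B_N\to\cU$, jointly continuous, with $\sigma_0(0)=p$ and $z\circ\sigma_\lambda=\id$, such that the following holds. The function $\varphi_\lambda=f_\lambda\circ\sigma_\lambda$ is $C^2$, its derivatives are jointly continuous, $\dd^2\varphi_0(0)=0$, and for $\zeta\in B_N$, $x\in\cU$,
\begin{gather}
\delta f_\lambda(\sigma_\lambda(\zeta))=\nabla\varphi_\lambda(\zeta),\label{eq:grad}\\
\|x-\sigma_\lambda(z(x))\|\le C\|\delta f_\lambda(x)\|,\qquad
|f_\lambda(x)-\varphi_\lambda(z(x))|\le C\|\delta f_\lambda(x)\|^2.\label{eq:error}
\end{gather}
In particular, $\Crit(f_\lambda)\cap\cU=\sigma_\lambda(\Crit(\varphi_\lambda))$. If $\delta f$ is $C^k$ in $(\lambda,x)$, then so is $\sigma$.
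\end{lem}

\begin{lem}\label{lem:normal}
If $p$ also has finite index, there is a splitting $\cX=N\oplus M\oplus P$, with $\dim M<\infty$, such that the following holds on a small product $B=B_N\times B_M\times B_P$ of open balls about $0$. There are $C^1$-parametrizations $\Psi_\lambda\colon B\to X$, with $\Psi_\lambda(\zeta,0,0)=\sigma_\lambda(\zeta)$, for which $(\lambda,y)\mapsto(\lambda,\Psi_\lambda(y))$ is an open embedding in $\Lambda\times X$, and $\widetilde f_\lambda=f_\lambda\circ\Psi_\lambda$ satisfies:
\begin{itemize}
\item[(a)] if $v\ne0$, then $s\mapsto\widetilde f_\lambda(\zeta,u,sv)$ has positive derivative for $0<s\le1$;
\item[(b)] if $u\ne0$, then $\widetilde f_\lambda(\zeta,u,0)<\varphi_\lambda(\zeta)$;
\item[(c)] there is a local flow $\Phi^t_\lambda$ on $B_N\times B_M$, continuous in all variables, which fixes $w$ if $\Psi_\lambda(w,0)$ is critical, and strictly decreases $\widetilde f_\lambda(\cdot,0)$ otherwise.
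\end{itemize}
In particular,
\begin{equation}\label{eq:saddle}
\widetilde f_\lambda(\zeta,u,0)\le\varphi_\lambda(\zeta)\le\widetilde f_\lambda(\zeta,0,v).
\end{equation}
\end{lem}

Note that $z$ is injective on $\Crit(f_0)\cap\cU$. If $p$ is Morse--Bott, invariance of domain then shows that the critical manifold contains all critical points near $p$, and that $\varphi_0$ is constant near $0$.

\subsection{Essential points}
A homeomorphism preserving a functional need not preserve its critical points. It does preserve those of the following kind, a local variant of the essential values of \cite{DL}.

\begin{defin}\label{def:essential}
Let $f$ be one of the functionals, $K\subset f^{-1}(c)$ a compact set, and $V\supset K$ an open set. We say $K$ is \emph{essential in $V$} if every neighborhood of $K$ contains the image of a continuous map
\[
\gamma\colon(Y,Y_0)\to(V,V\cap\{f<c\}),
\]
defined on a compact metric pair, that is not homotopic in $V$, relative to $Y_0$, to a map into $\{f<c\}$. A set $Z\subset f^{-1}(c)$ is \emph{essential} if some compact subset of $Z$ is essential in some open set $V\supset Z$. A point $p$ is \emph{essential} if $\{p\}$ is.
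\end{defin}

\begin{lem}\label{lem:essential}
Essential points are critical. In the situation of Lemma~\ref{lem:normal}, if $\zeta$ is a local minimum of $\varphi_\lambda$, then $\sigma_\lambda(\zeta)$ is essential for $f_\lambda$. Consequently, its whole $G_\lambda$-orbit is critical.
\end{lem}

\begin{proof}
Near a regular point, $f-c$ is a linear coordinate. A map $\gamma$ into a small neighborhood can be deformed by lowering this coordinate to $\min\{f\circ\gamma-c,-\varepsilon\}$, and this fixes $Y_0$ if $\varepsilon>0$ is small. So regular points are not essential.

Let $c=\varphi_\lambda(\zeta)$, suppose $\varphi_\lambda\ge c$ on a ball $B'$ about $\zeta$, and set $V=\Psi_\lambda(B'\times B_M\times B_P)$. By \eqref{eq:saddle}, the coordinate $u$ does not vanish on $V\cap\{f_\lambda<c\}$. For any small closed ball $\Delta\subset M$ about $0$, the map $\gamma(u)=\Psi_\lambda(\zeta,u,0)$ takes $\partial\Delta$ into $\{f_\lambda<c\}$. A deformation of $\gamma$ into this set would give a map $\Delta\to M\setminus\{0\}$ equal to the identity on $\partial\Delta$, which does not exist.\footnote{This includes the case $M=\{0\}$, where $\Delta$ is a point and $M\setminus\{0\}$ is empty.} The last claim follows since Definition~\ref{def:essential} is purely topological.
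\end{proof}

\begin{rem}\label{rem:groups}
An isolated Fredholm critical point of finite index with a nonzero critical group \cite{Cha} is essential. Indeed, Lemma~\ref{lem:normal} (a) reduces the question to finite dimensions. There, a nonzero class is represented in arbitrarily small neighborhoods by cycles with boundary in $\{f<c\}$. These cannot be deformed into $\{f<c\}$, because the second deformation lemma retracts a neighborhood of the point into $\{f\le c\}$. Also, if $y_0$ is essential for $f$, then $(0,y_0)$ is essential for $(t,y)\mapsto f(y)$, as one sees by projecting homotopies. So when the functional is locally a topological product along an orbit, it suffices to compute critical groups on a slice.
\end{rem}

\subsection{Comparing reduced functionals}
The symmetries need not preserve the manifolds $\sigma_\lambda(B_N)$, so they do not act on the reduced problem. The following inequality takes the place of invariance.

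\begin{lem}\label{lem:compare}
Let $(\sigma,\varphi)$ and $(\sigma',\varphi')$ be reductions at two Fredholm points, with $\varphi_0$ and $\varphi_0'$ constant. Let $g\in G_0$ have approximations $g_\lambda$, and suppose $g\cdot\sigma_0(\zeta_0)=\sigma'_0(\zeta'_0)$. Assume either that both reductions are as in Lemma~\ref{lem:normal}, or that $(\mathrm H_\theta)$ holds with $\theta>\frac12$. Let $O'$ be a neighborhood of $\zeta_0'$. Then for every $(\lambda,\zeta)$ near $(0,\zeta_0)$ there is $\zeta'\in O'$ with
\[
\varphi'_\lambda(\zeta')\le\varphi_\lambda(\zeta).
\]
\end{lem}

\begin{proof}[Proof (finite index)]
Let $c$ be the common value of $\varphi_0$ and $\varphi_0'$. Choose a product of open balls $B''=B_N''\times B_M''\times B_P''$ centered at $(\zeta_0',0,0)$, with $B_N''\subset O'$ and $g^{-1}\cdot\Psi_0'(B'')\subset\Psi_0(B)$. For $u$ in a small closed ball $\Delta\subset B_M$ about $0$, we may write
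\[
g\cdot\Psi_0(\zeta_0,u,0)=\Psi_0'(a(u)),\qquad a=(a_1,a_2,a_3)\colon\Delta\to B''.
\]
By Lemma~\ref{lem:normal} (b), the map $a$ takes $\partial\Delta$ into $E=B''\cap\{\widetilde f_0'<c\}$. In particular $a_2\ne0$ on $\partial\Delta$, by \eqref{eq:saddle}.

We claim that $a_2|_{\partial\Delta}$ has no extension $\widehat a_2\colon\Delta\to M'\setminus\{0\}$. Otherwise, by radial truncation, we could take $\widehat a_2$ with values in $B''_M\setminus\{0\}$. By Lemma~\ref{lem:normal} (a), the map $a|_{\partial\Delta}$ is homotopic in $E$ to $(a_1,a_2,0)$. By (b), the latter has the extension $(a_1,\widehat a_2,0)\colon\Delta\to E$. Hence $a|_{\partial\Delta}$ also extends to a map $\Delta\to E$. Composing with $\Psi_0^{-1}g^{-1}\Psi_0'$ and taking the $M$-component, we get a map $\Delta\to M\setminus\{0\}$ equal to the identity on $\partial\Delta$. This contradiction proves the claim.

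For $(\lambda,\zeta)$ near $(0,\zeta_0)$, the map $u\mapsto(\Psi'_\lambda)^{-1}\big(g_\lambda\cdot\Psi_\lambda(\zeta,u,0)\big)$ takes $\Delta$ into $B''$ and is uniformly close to $a$. By the claim, its $M'$-component has a zero. Thus $g_\lambda\cdot\Psi_\lambda(\zeta,u,0)=\Psi'_\lambda(\zeta',0,v')$ for some $u$, $v'$ and $\zeta'\in O'$, and \eqref{eq:saddle} gives
\[
\varphi_\lambda'(\zeta')\le\widetilde f'_\lambda(\zeta',0,v')=\widetilde f_\lambda(\zeta,u,0)\le\varphi_\lambda(\zeta).\qedhere
\]
\end{proof}

\begin{proof}[Proof (under $(\mathrm H_\theta)$)]
Set $\rho_\lambda(\xi)=z'(g_\lambda\cdot\sigma_\lambda(\xi))$. By \eqref{eq:holder}, \eqref{eq:grad} and \eqref{eq:error}, there are $r,C_1>0$ such that, for $|\xi-\zeta_0|\le2r$ and $\lambda$ near $0$, we have $\rho_\lambda(\xi)\in O'$ and
\begin{equation}\label{eq:loss}
\varphi_\lambda'(\rho_\lambda(\xi))\le\varphi_\lambda(\xi)+C_1|\nabla\varphi_\lambda(\xi)|^{2\theta}.
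\end{equation}
We make up for the error term by first moving downhill, using a penalization in the spirit of Ekeland's principle \cite{Eke}. Let $m=2\theta/(2\theta-1)>1$. Since $2\theta>1$, there is $\kappa>0$ with $C_1(\kappa m)^{2\theta}\le\kappa$. For $\lambda$ near $0$, the oscillation of $\varphi_\lambda$ on $\{|\xi-\zeta_0|\le2r\}$ is less than $\kappa r^m$.

Given $\zeta$ with $|\zeta-\zeta_0|\le r$, let $\xi$ minimize $\varphi_\lambda(\xi)+\kappa|\xi-\zeta|^m$ on $\{|\xi-\zeta|\le r\}$. Then $\xi$ is an interior point, so $|\nabla\varphi_\lambda(\xi)|=\kappa m|\xi-\zeta|^{m-1}$. As $2\theta(m-1)=m$,
\[
C_1|\nabla\varphi_\lambda(\xi)|^{2\theta}\le\kappa|\xi-\zeta|^m\le\varphi_\lambda(\zeta)-\varphi_\lambda(\xi).
\]
By \eqref{eq:loss}, we may take $\zeta'=\rho_\lambda(\xi)$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Under $(\mathrm F)$, we may assume that the index is finite, replacing $f_\lambda$ with $-f_\lambda$ if necessary. Let $V$ be a neighborhood of $K$. At each $p\in K$ take a reduction, as in Lemma~\ref{lem:normal} in case $(\mathrm F)$. Choose $B_N$ so small that $\varphi_0$ is constant, $\sigma_0(B_N)\subset G_0\cdot K$, and $\sigma_\lambda(B_N)\subset V$ for $\lambda$ near $0$. Let $A\subset B_N$ be a closed ball about $0$. The set $\sigma_0(\operatorname{int}A)$ is open in $\Crit(f_0)$, so finitely many such sets $\sigma_0^i(\operatorname{int}A_i)$ cover $K$.

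Let $\mathcal A$ be the disjoint union of the $A_i$, and let $\varphi_\lambda\colon\mathcal A\to\R$ equal $\varphi^i_\lambda$ on $A_i$. For each $\zeta_0\in A_i$, some $g\in G_0$ takes $\sigma^i_0(\zeta_0)$ into $K$, and hence into some $\sigma_0^j(\operatorname{int}A_j)$. Apply Lemma~\ref{lem:compare} with $O'=\operatorname{int}A_j$. Since $\mathcal A$ is compact, we find that for all $\lambda$ near $0$ and \emph{all} $\zeta\in\mathcal A$ there is an interior point $\zeta'\in\mathcal A$ with $\varphi_\lambda(\zeta')\le\varphi_\lambda(\zeta)$.

Therefore $\varphi_\lambda$ attains its minimum over $\mathcal A$ at an interior point $\zeta'$ of some $A_j$, and $\sigma^j_\lambda(\zeta')\in V$ is critical for $f_\lambda$. Its orbit is critical by Lemma~\ref{lem:essential} in case $(\mathrm F)$, and by assumption in case $(\mathrm H_\theta)$.
\end{proof}

Approximations $g_\lambda$ were used only for the elements chosen to take nearby critical points into $K$. We now combine this with a degree argument like the one in \cite[Prop 3.4]{BPS1}.

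\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Lemma~\ref{lem:LS} at $x_0$, and let $\Delta$ be a closed ball about $0$ in $\R^d$, where $d=\dim N$. A transversal to the stabilizer gives a continuous map $\tau\colon\Delta\to O\cap O^{-1}$, with $\tau(0)=1$, such that $t\mapsto\tau(t)\cdot x_0$ is an injection into $\Crit(f_0)\cap\cU$. Thus $x_0$ is Morse--Bott, and every nearby critical point is taken to $x_0$ by some $\tau(t)^{-1}\in O$. The conclusion of Theorem~\ref{thm:A} therefore holds for $K=\{x_0\}$.

The map $t\mapsto z(\tau(t)\cdot x_0)$ is injective, so it has degree $\pm1$ over $0$. By stability of the degree, there are neighborhoods $U$ of $0$ and $V_0$ of $x_0$, and an open ball $B'\subset B_N$ about $0$, such that for $(\lambda,x)\in U\times V_0$ the points $\tau(t)_\lambda\cdot x$ lie in $\cU$ and their images under $z$ cover $B'$. Shrink $U$ so that $V_0$ contains a point $p_\lambda$ with critical $G_\lambda$-orbit for each $\lambda\in U$.

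A critical point $y\in\cU$ equals $\sigma_\lambda(z(y))$, so $\sigma_\lambda(B')\subset G_\lambda\cdot p_\lambda$. With $V=\cU\cap z^{-1}(B')$, we obtain
\[
\Crit(f_\lambda)\cap V\subset\sigma_\lambda(B')\subset(G_\lambda\cdot p_\lambda)\cap V\subset\Crit(f_\lambda)\cap V.
\]
These sets are therefore equal, and all claims follow with $x_\lambda=\sigma_\lambda(0)$.
\end{proof}

\begin{rem}
The estimate \eqref{eq:holder} was used only at the points $\sigma_\lambda(\zeta)$. For an action that is regular in the sense of \cite{BPS}, it is trivially true at such points near an equivariantly nondegenerate $x_0$. Indeed, $\delta f_\lambda(\sigma_\lambda(\zeta))\in N$ is orthogonal to the infinitesimal generators, whose projections span $N$, so both sides of \eqref{eq:holder} vanish. The proof thus covers regular actions too, whatever the index.
\end{rem}

\section{A strongly indefinite counterexample}\label{sec:counter}

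Let $\mathcal H=\ell^2\oplus\ell^2$ and $Q(y)=|y_+|^2-|y_-|^2$. We construct a continuous flow that crosses the critical level of $Q$ at unit speed. It is modeled on the shift of Maya diagrams, or of the Dirac sea, which changes the total charge.

We use two results from infinite-dimensional topology. The unit sphere of $\ell^2$ is homeomorphic to $\ell^2$, by Klee \cite{Kle}. So is every separable closed convex subset of a Banach space that is not locally compact, by Dobrowolski and Toru\'nczyk \cite{DT}; see \cite[Thm 1]{BC}.

\begin{lem}\label{lem:flow}
There is a continuous flow $\psi\colon\R\times\mathcal H\to\mathcal H$ with
\[
Q(\psi_s(y))=Q(y)+s,\qquad|\psi_s(y)|^2\le|y|^2+|s|.
\]
\end{lem}

\begin{proof}
Let $\mathcal C=\{k\in L^1(0,\infty):0\le k\le1\}$ and $\Sigma=\{k\in\mathcal C:\int k=1\}$. The set $\Sigma$ is separable, closed and convex. It is not locally compact, since for $k\in\Sigma$ and $0<\varepsilon<1$ the sequence $(1-\varepsilon)k+\varepsilon\mathbf 1_{[n,n+1]}$ has no convergent subsequence. Hence there is a homeomorphism $h$ from the unit sphere of $\ell^2$ onto $\Sigma$. Extend it by
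\[
h(0)=0,\qquad h(re)(t)=h(e)(t/r^2)\quad\text{for }r>0,\ |e|=1.
\]
This is a bijection $\ell^2\to\mathcal C$ with $\|h(y)\|_{L^1}=|y|^2$. It is a homeomorphism, by this identity at the origin, and by continuity of dilations in $L^1$ elsewhere.

Let $m_0=\mathbf 1_{(-\infty,0)}$, and let $\mathcal M$ be the set of measurable $m\colon\R\to[0,1]$ with $m-m_0\in L^1$, endowed with the $L^1$-distance. To $y\in\mathcal H$ associate the function given by $m(t)=h(y_+)(t)$ and $m(-t)=1-h(y_-)(t)$ for $t>0$. This is a homeomorphism $\mathcal H\to\mathcal M$, under which
\[
Q(y)=\int_\R(m-m_0),\qquad|y|^2=\|m-m_0\|_{L^1}.
\]
Let $\psi_s$ correspond to the translation $T_sm=m(\cdot-s)$. All claims follow from the identity $T_sm-m_0=T_s(m-m_0)+(T_sm_0-m_0)$, whose last term has integral $s$ and norm $|s|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
On $X=\R\times\mathcal H$, define functionals and actions of $G_\lambda=\R$, for $\lambda\in\R$, by
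\[
f_\lambda(\zeta,y)=Q(y)+\lambda\zeta,\qquad t_\lambda\cdot(\zeta,y)=\big(\zeta+t,\psi_{-\lambda t}(y)\big).
\]
The actions are free, proper and jointly continuous, and they preserve $f_\lambda$. For $\lambda=0$ the action is by translations. The critical set of $f_0$ is the orbit $\R\times\{0\}$, which is also the kernel of the Hessian. So the origin is Fredholm, with $\cE=X$, and equivariantly nondegenerate. Since $\|\nabla f_\lambda(\zeta,y)\|^2=\lambda^2+4|y|^2$, Lemma~\ref{lem:flow} gives
\[
\|\nabla f_\lambda(t_\lambda\cdot x)\|^2\le\|\nabla f_\lambda(x)\|^2+4|t||\lambda|\le\big(\|\nabla f_\lambda(x)\|+4|t|\big)\,\|\nabla f_\lambda(x)\|.
\]
For $\lambda\ne0$, the functional $f_\lambda$ has no critical points. Thus $(\mathrm H_{1/2})$ holds, and the conclusions of both theorems fail.
\end{proof}

\section{The degenerate case}\label{sec:deg}

The Palais--Smale condition generally fails in spaces such as $C^{2,\alpha}$. We first build a descent that has the compactness we need.

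\begin{lem}\label{lem:descent}
Suppose $\Lambda$ is compact. Let $K$ be a compact set of Fredholm critical points of $f_0$ of finite index, and let $U_1\supset K$ be open. After shrinking $\Lambda$, there are an open set $U\supset K$ and a continuous map $D\colon\Lambda\times[0,1]\times X\to X$ such that $D_\lambda(0,x)=x$, $f_\lambda(D_\lambda(s,x))$ is nonincreasing in $s$, and $D_\lambda([0,1]\times U)\subset U_1$. Moreover, writing $D_\lambda x=D_\lambda(1,x)$:
\begin{itemize}
\item[(i)] the set $\{D_\lambda x:\lambda\in\Lambda,\ x\in U\}$ is relatively compact;
\item[(ii)] if $\lambda_n\to\lambda$, $x_n\in U$ and $f_{\lambda_n}(x_n)-f_{\lambda_n}(D_{\lambda_n}x_n)\to0$, then every limit point of $D_{\lambda_n}x_n$ is critical for $f_\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:normal} at $p\in K$. Choose a closed ball $A\subset B_N\times B_M$ about $0$, and $T>0$ such that $\Phi_\lambda^T$ is defined on $A$ for all $\lambda$. For $x=\Psi_\lambda(w,v)$ with $w\in A$, set
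\[
e_\lambda(s,x)=\begin{cases}\Psi_\lambda\big(w,(1-2s)v\big),&0\le s\le\frac12,\\[2pt]
\Psi_\lambda\big(\Phi_\lambda^{(2s-1)T}(w),0\big),&\frac12\le s\le1.\end{cases}
\]
Let $\chi\colon X\to[0,1]$ be continuous, equal to $1$ on an open neighborhood $O_p$ of $p$, and supported in $\Psi_\lambda(\operatorname{int}A\times B_P)$ for all $\lambda$ near $0$. The map $(s,x)\mapsto e_\lambda(\chi(x)s,x)$ extends by the identity to a deformation of $X$. It is continuous in $\lambda$, does not increase $f_\lambda$, and fixes $\Crit(f_\lambda)$.

Cover $K$ with $O_{p_1},\dots,O_{p_k}$, and let $D$ be the concatenation of the corresponding deformations. Write $x^{(i)}$ for the image of $x=x^{(0)}$ after the first $i$ of them. Consider the pairs $(\lambda,x)$ for which the whole path lies in $U_1$ and $x^{(i-1)}\in O_{p_i}$ for some $i$. They form an open set containing $\{0\}\times K$. After shrinking $\Lambda$ to a smaller compact neighborhood of $0$, this set contains $\Lambda\times U$ for some open $U\supset K$.

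For such $(\lambda,x)$ and $i$, we have $x^{(i)}=\Psi_\lambda(\Phi^T_\lambda(w),0)$ with $w\in A$, in the coordinates at $p_i$. These points lie in a compact set, and the remaining deformations are continuous, so (i) holds. Moreover,
\[
f_\lambda(x)-f_\lambda(D_\lambda x)\ge\widetilde f_\lambda(w,0)-\widetilde f_\lambda(\Phi^T_\lambda(w),0)\ge0.
\]
In (ii) we may assume that $i$ is constant and $w_n\to w$. By this inequality and Lemma~\ref{lem:normal} (c), the point $\Psi_\lambda(w,0)=\lim x_n^{(i)}$ is critical. The remaining deformations fix it, so it is also the limit of $D_{\lambda_n}x_n$.
\end{proof}

The symmetries enter only through a homotopy $R$ that moves nearby critical points back to $K$.

\begin{prop}\label{prop:recenter}
Let $K\subset Z'\subset\Crit(f_0)\cap f_0^{-1}(c)$ be compact sets, with $Z'$ a neighborhood of $K$ in $\Crit(f_0)$. Assume that the points of $K$ are Fredholm of finite index, and that $K$ is essential in $V$. Suppose there is a continuous map $R$ from a neighborhood of $\{0\}\times[0,1]\times Z'$ in $\Lambda\times[0,1]\times X$ to $V$, with
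\[
R_\lambda(0,x)=x,\qquad f_\lambda(R_\lambda(s,x))\le f_\lambda(x),\qquad R_0(1,Z')\subset K.
\]
Then every neighborhood of $K$ contains a critical point of $f_\lambda$ for all $\lambda$ near $0$.
\end{prop}

\begin{proof}
Take $c=0$. If the claim fails, there are a sequence $\lambda_n\to0$ and an open set $U_1$, with $K\subset U_1\subset V$ and $\overline U_1\cap\Crit(f_0)\subset Z'$, such that no $f_{\lambda_n}$ has a critical point in $\overline U_1$. Replace $\Lambda$ with the compact set $\{0\}\cup\{\lambda_n\}$, discarding finitely many terms when needed. Let $D$ and $U$ be given by Lemma~\ref{lem:descent}. Choose an open set $U_2\supset Z'$ such that $R$ is defined on $\Lambda\times[0,1]\times\overline U_2$ and $R_\lambda(1,\overline U_2)\subset U$ for all $\lambda$.

\emph{Step 1: a point that escapes loses a definite amount of energy.} We claim that, after shrinking $\Lambda$, there is $\varepsilon>0$ such that
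\begin{equation}\label{eq:escape}
x\in U,\ D_\lambda x\notin U_2\quad\Longrightarrow\quad f_\lambda(D_\lambda x)\le f_\lambda(x)-3\varepsilon.
\end{equation}
Otherwise, (i) and (ii) would give a critical point of $f_0$ in $\overline U_1\setminus U_2$, and there is none.

\emph{Step 2: choice of $\gamma$ and $\lambda$.} Take $\gamma\colon Y\to U\cap\{f_0<\varepsilon\}$ as in Definition~\ref{def:essential}, and $0<\varepsilon'<\varepsilon$ with $f_0\circ\gamma<-2\varepsilon'$ on $Y_0$. Let $L_1$ be the closure of the set in (i), and put
\[
L_2=\gamma(Y)\cup R\big(\Lambda\times[0,1]\times(L_1\cap\overline U_2)\big),\qquad L=D(\Lambda\times[0,1]\times L_2).
\]
These sets are compact, and $L_2\subset L$. Fix $\lambda=\lambda_n$ with $|f_\lambda-f_0|<\varepsilon'$ on $L$. Since $f_\lambda$ has no critical point in $\overline U_1$, properties (i) and (ii) give $\eta>0$ with
\begin{equation}\label{eq:drop}
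f_\lambda(D_\lambda x)\le f_\lambda(x)-\eta\quad\text{for all }x\in U.
\end{equation}

\emph{Step 3: iteration.} For $y\in Y$, define a path $\pi_y$ starting at $\gamma(y)\in U$ as follows. Follow $D_\lambda$ for unit time. If the endpoint is not in $U_2$, stop. Otherwise, follow $R_\lambda$ for unit time, which leads back to $U$, and repeat. The path stays in $V\cap L$. Moreover, $f_\lambda(\pi_y(t))\le f_\lambda(\pi_y(j))$ whenever $j\le t$ is an integer.

Let $W_j$ be the set of $y$ such that $\pi_y$ is defined on $[0,j]$ and $f_\lambda(\pi_y(j))<-\varepsilon'$. This set is open, $\pi_y(t)$ is continuous on $W_j\times[0,j]$, and $Y_0\subset W_0$. The sets $W_j$ cover $Y$. Indeed, if $\pi_y$ stops, then by \eqref{eq:escape} its final energy is less than $\varepsilon+\varepsilon'-3\varepsilon<-\varepsilon'$. If it does not stop, its energy tends to $-\infty$ by \eqref{eq:drop}.

Let $\{\chi_j\}$ be a finite partition of unity subordinate to the cover by $W_0$ and the sets $W_j\setminus Y_0$, $j\ge1$, and put $T(y)=\sum_j j\chi_j(y)$. Then $T=0$ on $Y_0$. For every $y$ there are $j\le T(y)\le j'$ with $y\in W_j\cap W_{j'}$, and near a given point $T$ is bounded by the largest $j'$ such that $\operatorname{supp}\chi_{j'}$ contains that point. Hence $(s,y)\mapsto\pi_y(sT(y))$ is a well-defined homotopy of $\gamma$ in $V$, relative to $Y_0$. It ends in $L\cap\{f_\lambda<-\varepsilon'\}\subset\{f_0<0\}$, contradicting the choice of $\gamma$.
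\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
In each case we construct the map $R$ of Proposition~\ref{prop:recenter}. By Lemma~\ref{lem:LS}, $\Crit(f_0)$ is locally compact near a Fredholm point. Hence $Z$ is locally compact.

(a) Let $K=\{x_0\}$ be essential in $V$. By the Baire category theorem, the orbit map identifies $Z$ homeomorphically with the quotient of $G_0$ by the stabilizer of $x_0$. So there are a closed ball $\Delta$ about $0$ in a Euclidean space and a continuous map $\tau\colon\Delta\to G_0$, with $\tau(0)=1$ and arbitrarily small image, such that $t\mapsto\tau(t)\cdot x_0$ is a homeomorphism onto a neighborhood $Z'$ of $x_0$ in $Z$. Extend its inverse to a map $t\colon X\to\Delta$ by Tietze's theorem, and set
\begin{equation}\label{eq:R}
R_\lambda(s,x)=\big(\tau(s\,t(x))^{-1}\big)_\lambda\cdot x.
\end{equation}
This preserves $f_\lambda$, and $R_0(1,Z')=\{x_0\}$. If $\tau(\Delta)$ is small, then $R$ takes values in $V$ near $\{0\}\times[0,1]\times Z'$.

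(b) We apply Proposition~\ref{prop:recenter} to the functions $\varphi_\lambda$ on $B_N$, with the compact sets $\{0\}\subset z(Z')$. As in \eqref{eq:loss}, there is $C_1>0$ such that
\[
\varphi_\lambda\big(z(g_\lambda\cdot\sigma_\lambda(\xi))\big)\le\varphi_\lambda(\xi)+C_1|\nabla\varphi_\lambda(\xi)|^2
\]
for $(\lambda,g,\xi)$ near $(0,1,0)$. Let $T=8C_1$. Since $\dd^2\varphi_0(0)=0$, we have $\|\dd^2\varphi_\lambda\|\le1/T$ near $(0,0)$. There, the points $\xi_s=\zeta-sT\nabla\varphi_\lambda(\zeta)$, $0\le s\le1$, satisfy
\[
\varphi_\lambda(\xi_s)\le\varphi_\lambda(\zeta)-4sC_1|\nabla\varphi_\lambda(\zeta)|^2,\qquad|\nabla\varphi_\lambda(\xi_s)|\le2|\nabla\varphi_\lambda(\zeta)|.
\]
Concatenate the path $s\mapsto\xi_s$ with $s\mapsto z\big(R_\lambda(s,\sigma_\lambda(\xi_1))\big)$, where $R$ is given by \eqref{eq:R} and $\tau(\Delta)$ is small. By the above inequalities, $\varphi_\lambda\le\varphi_\lambda(\zeta)$ along the resulting path. For $\lambda=0$ and $\zeta\in z(Z')$, we have $\xi_s=\zeta$, so the path stays near $0$ and ends at $0$. This is the required homotopy, and $\sigma_\lambda$ takes the resulting critical points of $\varphi_\lambda$ to critical points of $f_\lambda$.

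(c) Let $\Gamma$ be a maximal compact subgroup of $G_0$. By the Malcev--Iwasawa theorem, there is a continuous map $\mu\colon\R^k\to G_0$, with $\mu(0)=1$, that induces a homeomorphism $\R^k\cong G_0/\Gamma$. By a theorem of Abels \cite{Abe}, a proper $G_0$-space with paracompact orbit space admits an equivariant map to $G_0/\Gamma$. Let $\pi\colon Z\to G_0/\Gamma\cong\R^k$ be such a map, and put $S=\pi^{-1}(0)$. Then $\mu(\pi(x))^{-1}\cdot x\in S$ for all $x\in Z$. If $L\subset Z$ is compact with $G_0\cdot L=Z$, then $S=\Gamma\cdot\{\mu(\pi(x))^{-1}\cdot x:x\in L\}$, so $S$ is compact.

Let $K\subset Z$ be compact and essential in $V\supset Z$. Enlarging $K$, we may assume $S\subset K$. Let $Z'$ be a compact neighborhood of $K$ in $Z$, and extend $\pi|_{Z'}$ to a bounded continuous map $t\colon X\to\R^k$. For $n$ large, uniform continuity shows that all the elements
\[
\omega^j(s,x)=\mu\big(\tfrac jn\,s\,t(x)\big)^{-1}\mu\big(\tfrac{j-1}n\,s\,t(x)\big),\qquad1\le j\le n,
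\]
lie in $O$. Set $R_\lambda(s,x)=\omega^n(s,x)_\lambda\cdots\omega^1(s,x)_\lambda\cdot x$. This preserves $f_\lambda$ and equals $x$ for $s=0$. For $x\in Z'$, the path $R_0(s,x)=\mu(s\,t(x))^{-1}\cdot x$ stays in $Z\subset V$ and ends in $S\subset K$.
\end{proof}

\section{Deformation of CMC hypersurfaces}\label{sec:cmc}

Let $\mathbf g_\lambda$ be complete metrics on a connected manifold $\overline M$, depending continuously on $\lambda$ in $C^\infty_{\rm loc}$, and fix $H\in\R$ and $0<\alpha<1$. Let $X$ be the space of compact domains $\Omega\subset\overline M$ whose boundary is an embedded hypersurface of little H\"older class $c^{2,\alpha}$.\footnote{The space $c^{k,\alpha}$ is the closure of $C^\infty$ in $C^{k,\alpha}$. We use it because composition and inversion of diffeomorphisms are continuous in $c^{2,\alpha}$.} It is a metrizable topological manifold, with charts given by normal graphs over smooth boundaries. The action of diffeomorphisms of $\overline M$ on $X$ is jointly continuous for the $C^\infty_{\rm loc}$-topology. The functional
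\[
f_\lambda(\Omega)=\operatorname{Area}_\lambda(\partial\Omega)-H\operatorname{Vol}_\lambda(\Omega)
\]
is invariant under $I_\lambda=\Iso(\overline M,\mathbf g_\lambda)$. Its critical points are the domains whose boundary has constant mean curvature $H$ for $\mathbf g_\lambda$, which we call \emph{$H$-domains}. They are smooth by elliptic regularity.

In the chart centered at an $H$-domain $\Omega$ of $\mathbf g_0$, take $\cX=c^{2,\alpha}(\partial\Omega)$, $\cE=c^{0,\alpha}(\partial\Omega)$ and the $L^2$-pairing of $\mathbf g_0$. Then $\delta f_\lambda$ is a quasilinear operator of second order, and $J$ is the Jacobi operator, a Laplacian plus a potential. Hence $\Omega$ is Fredholm and has finite index, cf.\ \cite[Sec 5.1]{BPS}. It is equivariantly nondegenerate for $I_0$ exactly when every Jacobi field is the normal component of a Killing field.

\begin{teo}
Let $\Omega_0$ be an $H$-domain of $\mathbf g_0$.
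\begin{itemize}
\item[(a)] Suppose that $\Omega_0$ is equivariantly nondegenerate for $I_0$, and that $I_\lambda\cdot L=\overline M$ for a fixed compact set $L$ and all $\lambda$. Then, for $\lambda$ near $0$, there are $H$-domains $\Omega_\lambda$ of $\mathbf g_\lambda$ that subconverge, as $\lambda\to0$, to domains congruent to $\Omega_0$.
\item[(b)] Suppose that $\Omega_0$ is equivariantly nondegenerate for $I_0$, and that $\dim I_\lambda$ is constant. Then $\Omega_0$ extends to a continuous family of $H$-domains $\Omega_\lambda$ of $\mathbf g_\lambda$, for $\lambda$ near $0$. Every $H$-domain of $\mathbf g_\lambda$ near $\Omega_0$ is congruent to $\Omega_\lambda$.
\item[(c)] Suppose that $\dim I_\lambda$ is constant, that all $H$-domains of $\mathbf g_0$ near $\Omega_0$ are congruent to it, and that $\Omega_0$ is essential for $f_0$. Then, for $\lambda$ near $0$, there are $H$-domains of $\mathbf g_\lambda$ that converge to $\Omega_0$ as $\lambda\to0$.
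\end{itemize}
\end{teo}

\begin{proof}
If $\dim I_\lambda$ is constant, then $\{I_\lambda\}$ is a continuous family by Proposition~\ref{prop:iso} (b). So (b) and (c) follow from Theorem~\ref{thm:B} and Theorem~\ref{thm:D} (a), respectively.

For (a), fix $o\in\overline M$ and let $K=\{F(\Omega_0):F\in I_0,\ F(o)\in L\}$. This set is compact, because $I_0$ acts properly on $\overline M$. Its points are Morse--Bott, and all nearby critical points of $f_0$ lie in $I_0\cdot\Omega_0$. Suppose that some neighborhood of $K$ contains no critical point of $f_{\lambda_n}$, for a sequence $\lambda_n\to0$. Pass to a subsequence and take $G_0$ as in Proposition~\ref{prop:iso} (a). Together with $G_{\lambda_n}=I_{\lambda_n}$, it forms a lower semicontinuous family over $\{0\}\cup\{\lambda_n\}$. Since $G_0\cdot L=\overline M$, we have $G_0\cdot K=I_0\cdot\Omega_0$. This contradicts Theorem~\ref{thm:A}.
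\end{proof}

In (a), the Jacobi fields need not come from Killing fields that survive the deformation, as is required in \cite[Sec 5.2]{BPS}. In fact, the metrics $\mathbf g_\lambda$ with $\lambda\ne0$ need not have any nonzero Killing field.

\appendix
\section{Finite-dimensional reduction}\label{app}

We work in the chart of Definition~\ref{def:fredholm}, always with $(\lambda,x)$ near $(0,0)$. The forms $\dd^2\!f_\lambda(x)=\langle J_{\lambda,x}\cdot,\cdot\rangle$ are symmetric. Write $b=\langle J\cdot,\cdot\rangle$. Let $M\subset\cX\cap N^\perp$ be a finite-dimensional subspace on which $b$ is negative definite, and set
\[
W=N\oplus M,\qquad W'=N+J(M),\qquad P=\cX\cap(W')^\perp.
\]
The inner product pairs $W$ and $W'$ nondegenerately, since $J(M)\perp N$. Hence $\cX=W\oplus P$ and $\cE=W'\oplus W^\perp$. Let $\Pi\colon\cE\to W^\perp$ be the corresponding projection, so that $\langle\Pi e,v\rangle=\langle e,v\rangle$ for $v\in P$.

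The operator $J$ is injective on $P$, and $J(P)\subset W^\perp$ by symmetry. As $J$ has Fredholm index $0$, the space $J(P)$ has codimension $\dim W$ in $\cE$. Thus $J_P=J|_P\colon P\to W^\perp$ is an isomorphism. By the implicit function theorem, the equation $\Pi\,\delta f_\lambda(x)=0$ has a unique small solution $x=s_\lambda(w)\in w+P$ for each small $w\in W$. The map $s$ and its derivative in $w$ are jointly continuous, and $\dd s_0(0)$ is the inclusion because $\Pi J(W)=0$. Since $\dd f_\lambda(s_\lambda(w))$ vanishes on $P$, the function $F_\lambda=f_\lambda\circ s_\lambda$ satisfies
\begin{equation}\label{eq:dF}
\dd F_\lambda(w)=\langle\delta f_\lambda(s_\lambda(w)),\cdot\rangle\big|_W.
\end{equation}
Therefore $F_\lambda$ is $C^2$ with jointly continuous derivatives, $\dd^2F_0(0)=b|_W$, and $w$ is critical for $F_\lambda$ exactly when $s_\lambda(w)$ is critical for $f_\lambda$.

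\begin{proof}[Proof of Lemma~\ref{lem:LS}]
Take $M=\{0\}$ and $\sigma_\lambda=s_\lambda$, and let $\cU$ be a product of small balls in $N$ and $P$. Then $\delta f_\lambda(\sigma_\lambda(\zeta))\in N$, and \eqref{eq:dF} gives \eqref{eq:grad}. Write $x=\sigma_\lambda(\zeta)+v$ with $v\in P$. Since $\Pi J_{\lambda,x}|_P$ is uniformly close to the isomorphism $J_P$, the norms $\|\Pi\,\delta f_\lambda(x)\|$ and $\|v\|$ are comparable. This gives the first estimate in \eqref{eq:error}. The second follows from
\[
f_\lambda(x)-\varphi_\lambda(\zeta)=\int_0^1\big\langle\Pi\,\delta f_\lambda(\sigma_\lambda(\zeta)+tv),v\big\rangle\,\dd t=O(\|v\|^2).
\]
The $C^k$-dependence is part of the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Take $M$ of maximal dimension. As $P$ is $b$-orthogonal to $W$, we have $b\ge0$ on $P$. If $v\in P$ and $b(v,v)=0$, then $b(v,\cdot)$ vanishes on $P$ by the Cauchy--Schwarz inequality, and hence on $\cX$. So $v\in N\cap P=\{0\}$. Thus $|v|_b=b(v,v)^{1/2}$ is a continuous norm on $P$, in general not complete.

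To see that positivity persists, we use an argument of Krein and Lax, see \cite{Lax}. The operator $S=J_P^{-1}\Pi(J_{\lambda,x}-J)|_P$ has norm at most $\frac12$ on the Banach space $P$. It is $b$-symmetric, because $b(Sv,v')=\langle(J_{\lambda,x}-J)v,v'\rangle$. If $|v|_b=1$, then $|S^kv|_b^2=b(S^{2k}v,v)\le|S^{2k}v|_b$ for all $k$. Iterating,
\[
|Sv|_b^{2^n}\le|S^{2^n}v|_b\le C\,2^{-2^n}\|v\|,
\]
and letting $n\to\infty$ gives $|Sv|_b\le\frac12$. It follows that
\[
\dd^2\!f_\lambda(x)[v,v]=b(v,v)+b(Sv,v)\ge\tfrac12\,b(v,v)>0\quad\text{for }v\in P\setminus\{0\}.
\]
So $f_\lambda$ has positive second derivative along $w+P$, with its minimum at $s_\lambda(w)$.

Next, $\dd^2F_\lambda$ is negative definite on $M$ near the origin. Hence $F_\lambda$ has a strict maximum on a small ball in $\zeta+M$, at a point $\zeta+u_\lambda(\zeta)$ given by the implicit function theorem. At $s_\lambda(\zeta+u_\lambda(\zeta))$, the differential of $f_\lambda$ vanishes on $M\oplus P=\cX\cap N^\perp$. Since $\cX^\perp=\{0\}$, this means that $\delta f_\lambda\in N$ there, so this point is $\sigma_\lambda(\zeta)$. Set
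\[
\Psi_\lambda(\zeta,u,v)=s_\lambda\big(\zeta+u_\lambda(\zeta)+u\big)+v.
\]
One recovers $\zeta$, $u$ and $v$ in turn from the components of this point in $N$, $M$ and $P$. So $\Psi_\lambda$ is a $C^1$-parametrization, and $(\lambda,y)\mapsto(\lambda,\Psi_\lambda(y))$ is an open embedding. Properties (a) and (b) were just proved. For (c), transport the negative gradient flow of the $C^2$-function $F_\lambda$ by the map $(\zeta,u)\mapsto\zeta+u_\lambda(\zeta)+u$.
\end{proof}

\end{document}
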